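\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\pf}[1]{\bigskip\noindent{\bf Proof of #1.}\ }
\newcommand{\st}[1]{\smallskip\noindent{\it #1.}\ }

\begin{document}
\title{\bf Classification with many classes: sharp thresholds and the price of weak features}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $L$ classes of $p$-dimensional normal vectors whose centers differ in at most $s$ features, with $n$ training samples per class. Abramovich and Pensky showed that accurate classification is possible if the centers are well separated and every significant feature is strong. We determine how much of these two conditions is needed.

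For known significant features we find the minimax separation with its exact constant, for every $n$ and every error level $\alpha\le1/4$ such that $s\gg\ln(L/\alpha)$. For fixed $\alpha$, the term $8\ln L$ of the earlier bound becomes $4\ln L$. For unknown features we derive matching non-asymptotic upper and lower bounds for an arbitrary minimal effect, including zero. The upper bound is attained in polynomial time. Finally, when $n,L\to\infty$ and no minimal effect is assumed, we obtain the exact threshold outside a narrow window around $s^2=np$. It shows that ignorance of the significant features has to be paid for only on about $1+s^2/(np)$ classes, however large $L$ is.
\end{abstract}

\section{Introduction}

How far apart must the centers of many classes be if a new observation is to be classified from a few examples of each? Abramovich and Pensky (2019), henceforth AP, studied this question for sparse normal vectors. Their main result, Theorem 4, bounds the error of feature selection followed by the nearest centroid rule under two conditions. The squared distances between centers should exceed roughly $8\ln(L/\alpha)+8\sqrt{s\ln(L/\alpha)/n}$, and every significant feature should be strong enough for exact selection. This leaves open the optimal form of the first condition and the necessity of the second.

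For two classes much is known. Donoho and Jin (2009), Jin (2009) and Ingster, Pouet and Tsybakov (2009) found the classification boundary for rare and weak features. Moryoussef and Kipnis (2026) extended it to $L\asymp\ln p$ classes, for random contrasts of equal size and $n=p^{o(1)}$. Bounds on the multi-class excess risk, which is a different criterion, appear in Cai and Zhang (2019) and Abramovich, Grinshtein and Levy (2021).

Without sparsity, the order of the required separation is familiar from feature matching (Collier and Dalalyan, 2016) and clustering (Giraud and Verzelen, 2019). Sharp error exponents for clustering were obtained by Ndaoud (2022) for two groups, and by Chen and Yang (2026) when the number of groups is small compared with the exponent. In those regimes a single pair of groups determines the answer. In sparse clustering with many groups, Even, Giraud and Verzelen (2025) use a homogeneity assumption that plays the role of a minimal effect.

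We allow arbitrary centers and control the error in every class. Two features of this problem have no two-class analogue. First, the nearest centroid rule does not attain the optimal constant, and it has to be corrected by class-specific offsets. Second, a small group of classes may differ only in features that are invisible in an analysis of all $L$ classes. Selection should therefore be repeated as the list of candidate classes shrinks.

Section \ref{sec:proc} gives the exact oracle threshold, the resulting sharp form of the theorem of AP, and the non-asymptotic trade-off between separation and minimal effect. Section \ref{sec:asymp} gives the exact threshold with no minimal effect. Section \ref{sec:rem} lists what remains open. Proofs are collected in the Appendix.

\section{Feature selection and classification procedure}\label{sec:proc}

\subsection{Notation and preliminaries}

By sufficiency, the data consist of the class sample means and a new vector from an unknown class $l$:
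\[
X_k=m_k+n^{-1/2}Z_k,\quad k=1,\ldots,L,\qquad Y=m_l+Z_0 .
\]
Here $Z_0,\ldots,Z_L$ are i.i.d.\ $N(0,\Sigma)$ in $\mathbb R^p$, and $\Sigma$ is known and non-singular. Feature $j$ is \emph{significant} if $m_{1j},\ldots,m_{Lj}$ are not all equal, and \emph{null} otherwise. Let $S$ be the set of significant features and $\bar m=L^{-1}\sum_km_k$. We assume that $|S|\le s\le p$ and
\begin{equation}\label{class}
\min_{k\ne k'}\,(m_k-m_{k'})_S^\top\Sigma_{SS}^{-1}(m_k-m_{k'})_S\ge\Delta^2,\qquad
\min_{j\in S}\,\frac n{\Sigma_{jj}}\sum_{k}(m_{kj}-\bar m_j)^2\ge\mu .
\end{equation}
Let $0<\alpha\le1/4$. The \emph{minimax separation} $\Delta_*^2(\mu)$ is the infimum of those $\Delta^2$ for which some rule satisfies $P(\hat l\ne l)\le\alpha$ for all $l$ and all such centers. Rules may be randomized and may depend on $s,\Delta,\mu,\alpha$. The value $\mu=0$ imposes no condition on the effects.

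Theorem 4 of AP splits the sample as $n=n_1+n_2$. With $L_1=L-1$, it guarantees an error of at most $2\alpha$ if
\begin{align}
\Delta^2&\ge8\Big(1+\frac1{n_2}\Big)\ln\frac{L_1}\alpha\,
\Big[1+\frac1{\sqrt{2n_2}}\Big(1+\sqrt{\frac{2s}{\ln(L_1/\alpha)}}\Big)\Big],\label{ap1}\\
\frac{n_1}n\,\mu&\ge4\Big(3\ln(2p/\alpha)+\sqrt{L_1\ln(2p/\alpha)}\Big).\label{ap2}
\end{align}

Throughout,
\[
t_0=\ln(1/\alpha),\qquad t=\ln(L/\alpha),\qquad \bar t=t_0+\min(\ln L,s).
\]
We write $|x|_T^2=\sum_{j\in T}x_j^2$ and $\ln_+=\max(\ln,0)$, and $a\sim b$ means $a/b\to1$. The standard normal density, distribution function and tail are $\phi,\Phi,\bar\Phi$. Positive constants $c,C$ may change from line to line and are absolute unless stated otherwise.

\subsection{Oracle classification}

Suppose first that an oracle has removed the irrelevant features, so that $p=s$. For i.i.d.\ standard normal $\xi_k$, put
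\[
e_L(a)=P\Big(\max_{2\le k\le L}\xi_k-\xi_1\ge a\Big),
\]
and let $A$ solve $e_L(A)=\alpha$. This is the constant of Bechhofer (1954) in ranking and selection. The classical error exponent of orthogonal signals (Gallager, 1968, Section 8.2) gives, as $L\to\infty$,
\begin{equation}\label{A}
A^2\sim2(\sqrt{\ln L}+\sqrt{t_0})^2\ \text{ if }t_0\le\ln L,\qquad A^2\sim4t\ \text{ if }t_0\ge\ln L .
\end{equation}
Define
\[
\Psi=A^2+\sqrt{A^4+4\nu sA^2},\qquad \nu=\frac1n+\frac1{2n^2}.
\]

\begin{theorem}\label{th:or}
Let $p=s$ and let $\Sigma$ be arbitrary. Along any sequence of $L\ge2$, $n\ge1$, $s$ and $\alpha\le1/4$ with $s/t\to\infty$, one has $\Delta_*^2(0)\sim\Psi$.
\end{theorem}

Any of $L,n,\alpha$ may stay fixed. For fixed $\alpha$ and $L\to\infty$,
\[
\Psi\sim2\ln L+\sqrt{4\ln^2L+8\nu s\ln L}.
\]
Even with $n_2=n\to\infty$, the bound \eqref{ap1} is thus too large by a factor $2$ when $s\ll n\ln L$, and by a factor $2\sqrt2$ when $s\gg n\ln L$.

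The factor $2$ cannot be removed without changing the rule. If $\Sigma=I$, $m_1=0$ and the other centers are orthogonal of length $\Delta$, then the nearest center rule recognizes class 1 with probability $\Phi(\Delta/2)^{L-1}$, and so it needs $\Delta^2\ge(8-o(1))\ln L$. For large $n$ we use instead, after whitening,
\begin{equation}\label{rule}
\hat l=\operatorname*{argmin}_k\Big\{\frac\lambda2|Y-X_k|^2-\ln\omega_k\Big\},\qquad
\lambda=\frac{(1-\delta)\Delta^2}{\Delta^2+2s/n}.
\end{equation}
Here $\delta>0$ is small, and the probability vector $\omega$ minimizes the convex function $\int\max_k\omega_k\phi(y-\lambda X_k)\,dy$. For bounded $n$ the nearest centroid rule suffices. We obtain the sharp form of the theorem of AP.

\begin{corollary}\label{cor}
Fix $\eps\in(0,1)$, let $s/t\to\infty$, and let $p\ge s$ be arbitrary. If \eqref{ap2} holds with $n_1=n$ and $\Delta^2\ge(1+\eps)\Psi$, then for every $\Sigma$ there is eventually a rule with error at most $2\alpha$. If $\Sigma=I$, $L\to\infty$, $\alpha\le1/8$ and $\Delta^2\le(1-\eps)\Psi$, then eventually there is no such rule, however large $\mu$ is.
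\end{corollary}

\subsection{Feature selection procedure}\label{sec:sel}

We now drop \eqref{ap2}. From here on $\Sigma=I$.

We use the standard device of splitting a normal vector by added noise (see, e.g., Nemirovski, 2000). If $X$ is $N(m,\sigma^2I)$ and $Z$ is an independent $N(0,\sigma^2I)$ vector, then $X+\sqrt{(1-w)/w}\,Z$ and $X-\sqrt{w/(1-w)}\,Z$ are independent, with mean $m$ and variances $\sigma^2/w$ and $\sigma^2/(1-w)$. We call them \emph{shares} $w$ and $1-w$. Any shares with sum at most one can be produced, both from the $X_k$ and from $Y$. Using a share $w$ of all the data amounts to multiplying the centers by $\sqrt w$.

For a list $\cA$ of $K$ classes, the \emph{test of height $\ell$} on a share $w$ selects feature $j$ if
\begin{equation}\label{test}
wn\sum_{k\in\cA}(X_{kj}-\bar X_{\cA j})^2>K-1+2\sqrt{(K-1)\ell}+2\ell,
\end{equation}
where $\bar X_\cA$ is the average over $\cA$. This is the test of AP restricted to $\cA$. It may miss many significant features. However, a large group of classes cannot remain close together on the selected ones, because the features separating that group would then have been detected. This suggests alternating selection with elimination of classes.

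For a large constant $C_0$, put
\[
\ell_0=\ln_+\frac p{n\Delta^4},\quad B=\frac{s(1+\ell_0)}{n\Delta^2},\quad
x_i=C_0\Big(\frac43\Big)^i\ln\frac{2+B}\alpha,\quad K_i=\min(L,\lceil e^{x_i}\rceil).
\]
Let $i_*\ge0$ be the first index with $K_{i_*}=L$, and let
\[
w_i=c_0\big\{\min\big(\sqrt{x_i/\bar t},\ \bar t/x_i\big)+1/x_i\big\}.
\]
Since the $x_i$ grow geometrically, $2\sum_iw_i\le1$ for an absolute constant $c_0$ and every $C_0\ge1$. Start with all $L$ classes. For $i=i_*,\ldots,1$, perform two steps, each on a new share $w_i$:
\begin{enumerate}
\item Apply the test of height $\ell_0+x_i$ to the current list, obtaining a set $T$ of features.
\item Keep the $K_{i-1}$ classes of the list with the smallest $|Y-X_k|_T$.
\end{enumerate}

\begin{proposition}\label{prop}
Let $\Psi_0=\bar t+\sqrt{s\bar t/n}$. If $\Delta^2\ge C\Psi_0$, then the final list of $K_0$ classes contains $l$ with probability at least $1-\alpha/2$.
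\end{proposition}

\subsection{Classification rule and misclassification error}

The remaining classes are compared in pairs. In the \emph{duel} of $k$ and $k'$ on a set $T$, the winner is the class whose sample mean is closer to $Y$ in $|\cdot|_T$. Each pair receives its own set $T$, obtained by applying \eqref{test} to that pair and to all $L$ classes, as specified in the proof. We output the class that wins all its duels, if there is one.

Put $h=\mu^2/(L+\mu)$. For $q>0$ define
\[
z=\frac{nqt_0}{s^2},\qquad
R(q)=\begin{cases}\dfrac sn\,(1+\ln z),& z\ge1,\\[2mm]
\sqrt{\dfrac qn\,\ln\dfrac{\min(L,1/z)}\alpha},& z<1.\end{cases}
\]

\begin{theorem}\label{th:rate}
There are absolute constants $c,C>0$ such that, for all $L\ge3$, $n\ge1$, $2\le s\le p$, $\alpha\le1/4$ and $\mu\ge0$,
\[
c\,\big\{\Psi_0+R(pe^{-Ch})\big\}\ \le\ \Delta_*^2(\mu)\ \le\ C\,\big\{\Psi_0+R(pe^{-ch})\big\}.
\]
The same holds for $L=2$ and $\mu=0$. The upper bound is attained by a polynomial-time rule.
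\end{theorem}

In particular, $\Delta_*^2(0)\asymp\Psi_0+R(p)$. Thus the oracle rate $\Psi_0$ is attainable with no minimal effect if and only if $R(p)=O(\Psi_0)$. A minimal effect acts only by reducing the nominal dimension $p$ exponentially in $h$. For example, $\mu\ge C\{\ln(p/s)+\sqrt{L\ln(p/s)}\}$ always gives the oracle rate, and unlike \eqref{ap2} this condition does not involve $\alpha$.

Theorem \ref{th:rate} extends to every $\Sigma$ with bounded condition number, with constants depending on the bound. Indeed, added noise turns $\lambda_{\min}(\Sigma)I$ into $\Sigma$ and $\Sigma$ into $\lambda_{\max}(\Sigma)I$, while the quantities in \eqref{class} change by bounded factors.

\section{Asymptotic analysis}\label{sec:asymp}

We next find the exact threshold when no minimal effect is assumed. Put
\[
u=\ln\frac{np}{s^2},\qquad v=\ln_+\frac sn,\qquad K_*=\min\Big(L,\frac{s^2}{np}\Big).
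\]
For $u>0$ let $d=\sqrt{\min(u,2v)}$ and $\tau=\sqrt{2u+2d^2}-d$, so that $u\le\tau^2\le2u$. Define
\[
R_*=\begin{cases}\sqrt{8p\ln K_*/n},&u<0\quad\text{(dense regime)},\\[1mm]
2s\tau^2/n,&u>0\quad\text{(sparse regime)}.\end{cases}
\]

\begin{theorem}\label{th:sharp}
Let $\Sigma=I$ and let $\alpha$ be fixed. Assume that $n,L\to\infty$, $\ln L=o(s)$ and $|u|/\ln\ln p\to\infty$. Then
\[
\Delta_*^2(0)\sim\max(\Psi,R_*).
\]
\end{theorem}

The two costs combine by a maximum rather than a sum. Hence, as long as $R_*\le\Psi$, condition \eqref{ap2} can be deleted without any loss even in the constant.

In the sparse regime $R_*$ has the form of the two-class boundary of Donoho and Jin (2009) and Jin (2009). For example, if $s\asymp n$, then $\Delta_*^2(0)\sim4\max\{\ln L,(s/n)\ln(p/s)\}$.

In the dense regime $R_*$ is the oracle threshold for $K_*$ classes and all $p$ features. For example, let $n=p^a$, $s=p^b$ and $L=p^\gamma$, with $a,\gamma>0$ and $(1+a)/2<b<1$. Then
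\[
\Delta_*^2(0)\sim\sqrt{8\min(\gamma,\,2b-1-a)\,p\ln p/n}.
\]
The threshold grows with $L$ until $L$ reaches $s^2/(np)$, and after that it is constant to first order.

\section{Concluding remarks}\label{sec:rem}

We have found the optimal constant in the separation condition of AP and the price of weakening or removing their condition on the effects. With unknown features, exact constants are proved only under \eqref{ap2} or under the assumptions of Theorem \ref{th:sharp}. In the other cases, such as intermediate $\mu$ or $\mu=0$ with bounded $n$, we have only the bounds of Theorem \ref{th:rate}. The rule behind Theorem \ref{th:sharp} searches over subsets of features, and we do not know whether its constant can always be attained in polynomial time. We have not treated unknown $\Sigma$, optimality for unequal class sizes, or adaptation to $s$.

\section{Appendix}

The first lemma below is quoted. The others are proved at the end.

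\begin{lemma}[Birg\'e, 2001, Lemma 8.1]\label{l:chi}
If $\zeta$ is chi-square with $k$ degrees of freedom and non-centrality $\kappa\ge0$, then each of the events $\zeta>k+\kappa+2\sqrt{(k+2\kappa)x}+2x$ and $\zeta<k+\kappa-2\sqrt{(k+2\kappa)x}$ has probability at most $e^{-x}$.
\end{lemma}

\begin{lemma}\label{l:simplex}
Let $|v_k-v_{k'}|^2\ge2a^2$ for $k\ne k'$, where $a>0$. Let $\omega$ minimize $F(\omega)=\int\max_{k\le L}\omega_k\phi(y-v_k)\,dy$ over probability vectors. Then all $\omega_k>0$, and the rule $\operatorname{argmax}_k\omega_k\phi(y-v_k)$ has error at most $e_L(a)$ under every $N(v_l,I)$.
\end{lemma}

The monotonicity of the Bayes risk in the pairwise distances, on which Lemma \ref{l:simplex} rests, is not new. It is a Gaussian form of the continuous Kneser--Poulsen theorem, which was applied to decoding by Balitskiy, Karasev and Tsigler (2017). We prove it by the interpolation method of Slepian (1962).

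\begin{lemma}\label{l:couple}
Let $Z$ be $N(0,I_s)$, $1\le x\le cs$ and $\varsigma^2=4\sigma^2|y|^2+2\sigma^4(s-1)$. There is a standard normal variable $\xi=\xi(Z)$ such that, with probability at least $1-Ce^{-x}$,
\[
\big|\,|y+\sigma Z|^2-|y|^2-\sigma^2s-\varsigma\xi\,\big|\le C\sigma^2x .
\]
\end{lemma}

\begin{lemma}\label{l:duel}
Fix $T$ and let $D=|m_l-m_k|_T^2>0$. The probability that $l$ does not win its duel with $k$ on $T$ is at most $\exp\{-D^2/(96(D+|T|/n))\}$. This is at most $e^{-x}$ if $D\ge C(x+\sqrt{|T|x/n})$.
\end{lemma}

\begin{lemma}\label{l:sel}
Let $T$ be a random set that includes the features independently of each other. Let $\kappa_j\ge0$ vanish outside $S$. Each conclusion below holds with probability at least $1-e^{-x}$.
\begin{enumerate}
\item[(a)] If $P(j\in T)\le\beta$ for all $j\notin S$, then $|T|\le s+2p\beta+x$.
\item[(b)] If $P(j\notin T)\le\frac14e^{-\theta\kappa_j}$ whenever $\kappa_j>0$, then $\sum_{j\notin T}\kappa_j\le\frac14\sum_j\min(\kappa_j,1/\theta)+x/\theta$.
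\item[(c)] If $T$ is given by \eqref{test} with $\ell\ge1$, and $\kappa_j$ are the non-centralities of the test statistics, then $\sum_{j\notin T}\kappa_j\le C\sqrt K(s\ell+x)$.
\end{enumerate}
Moreover, the test in (c) selects a null feature with probability at most $e^{-\ell}$, and
\begin{equation}\label{miss}
P(j\notin T)\le\begin{cases}\exp\{-\kappa_j^2/(16(K+2\kappa_j))\}&\text{if }\kappa_j\ge4(\sqrt{K\ell}+\ell),\\
\frac14\exp\{-\kappa_j/(96\sqrt K)\}&\text{if }\kappa_j\ge150\sqrt K\,\ell.\end{cases}
\end{equation}
\end{lemma}

\pf{Theorem \ref{th:or}}
By whitening, take $\Sigma=I$. Write $D_{kk'}=|m_k-m_{k'}|^2$. The bounds
\[
\max\Big\{\bar\Phi(A/\sqrt2),\ \tfrac12P\big(\max_{k\ge2}\xi_k\ge A\big)\Big\}\le\alpha\le Le^{-A^2/4}
\]
show that $A^2\asymp t$, and hence $\Psi\asymp t+\sqrt{st/n}$. The function $\max_{k\ge2}\xi_k-\xi_1$ is $\sqrt2$-Lipschitz. Gaussian isoperimetry therefore gives $e_L(a+b)\le e^{-b/2}e_L(a)$ whenever $b\ge0$ and $e_L(a)\le1/2$. Thus, for each fixed $\eps>0$, there is $c_\eps>0$ with
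\begin{equation}\label{stab}
e_L((1+\eps)A)\le(1-c_\eps)\alpha,\qquad e_L((1-\eps)A)\ge(1+c_\eps)\alpha .
\end{equation}
The function $f(D)=D^2/(2D+4\nu s)$ satisfies $f(\Psi)=A^2$, and $f(D)/D$ is increasing.

Passing to subsequences, assume that $n$ is bounded or $n\to\infty$. Choose $x$ with $x/t\to\infty$ so slowly that $x=o(\sqrt{st})$ and, if $n\to\infty$, also $x=o(nt)$. Then $L^2e^{-x}=o(\alpha)$. All estimates below hold uniformly over pairs of classes, outside an event of probability $O(L^2e^{-x})$.

\st{Upper bound for $n\to\infty$} Let $\Delta^2=(1+\eps)\Psi$, and use \eqref{rule} with $(1-\delta)^2(1+\eps)>1$. For $D\ge\Delta^2$ we have $\sqrt{Dx/n}+\sqrt{sx}/n=o(D)$. Expanding the squares and applying Lemma \ref{l:chi} gives
\[
|X_k-X_{k'}|^2=(1+o(1))D_{kk'}+2s/n,\qquad |m_l-X_k|^2-|m_l-X_l|^2=(1+o(1))D_{lk}.
\]
Condition on training data with these properties, and put $v_k=\lambda X_k$. By the choice of $\lambda$,
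\[
|m_l-X_k|^2-|m_l-X_l|^2\ge\lambda|X_k-X_l|^2,\qquad |v_k-v_{k'}|^2\ge2(1-\delta)^2(1-o(1))f(\Delta^2).
\]
The first inequality implies
\[
\lambda\big(|Y-X_k|^2-|Y-X_l|^2\big)\ge|v_k-v_l|^2-2\langle Z_0,v_k-v_l\rangle=|v_l+Z_0-v_k|^2-|Z_0|^2 .
\]
So \eqref{rule} is correct whenever the rule of Lemma \ref{l:simplex} classifies $v_l+Z_0$ correctly. Since $f(\Delta^2)\ge(1+\eps)A^2$, that lemma and \eqref{stab} show that the total error is eventually below $\alpha$.

\st{Upper bound for bounded $n$} Now $D_{lk}\ge\Delta^2\gg x$ for $k\ne l$, and the cross term in $|Y-X_k|^2$ is $O(\sqrt{D_{lk}x})$. Hence
\[
|Y-X_k|^2=(1+o(1))D_{lk}+U_k,\qquad U_k=|Z_0-n^{-1/2}Z_k|^2 .
\]
Given $Z_0$, the $U_k$ are i.i.d., and we may assume $|Z_0|^2\sim s$. By Lemma \ref{l:couple}, $U_k$ equals a common constant plus $\varsigma(\xi_k+o(\sqrt t))$, with independent $\xi_k$ and $\varsigma^2\sim4\nu s$. The nearest centroid rule thus has error at most
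\[
e_L\big((1-o(1))\Delta^2/\sqrt{4\nu s}-o(\sqrt t)\big)+o(\alpha),
\]
which is eventually below $\alpha$ by \eqref{stab}.

Both arguments allow non-integer $n$ and fewer than $L$ classes. They also allow fewer than $s$ features, since pure noise features can be added.

\st{Lower bound} We choose a normal prior for which the nearest centroid rule is Bayes, in the spirit of the admissibility proof of Ellison (1962). Let $D=(1-\eps)\Psi$, $a^2=D/(s(2+1/n))$ and $b^2=(1+1/n)a^2$. Note that $a^2=O(\sqrt{t/s})$. Draw $l$ uniformly. Given $l$, draw the centers independently, $m_l$ from $N(0,a^2I)$ and the others from $N(0,b^2I)$. With probability $1-o(\alpha)$, all $D_{kk'}\ge(1-o(1))D$.

Put $\sigma^2=b^2+1/n$ and $\gamma=1/(1+a^2)$. The law of $Y$ does not depend on $l$. Given $l$ and $Y=y$, the vectors $X_k-y$ are independent, with law $N(-\gamma y,\gamma\sigma^2I)$ for $k=l$ and $N(-y,\sigma^2I)$ otherwise. The ratio of these two densities at $X_k-y$ is proportional to $\exp\{-a^2|X_k-y|^2/(2\sigma^2)\}$. So the Bayes rule picks the nearest centroid.

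For $|y|^2\sim s$ and $k\ne l$, the conditional means of $|X_k-y|^2$ and $|X_l-y|^2$ differ by
\[
(1-\gamma^2)|y|^2+(1-\gamma)s\sigma^2\sim D .
\]
In Lemma \ref{l:couple} we have $\varsigma^2\sim4s(\sigma^2+\sigma^4/2)\sim2D+4\nu s$ for $k\ne l$. For $k=l$, the scale $\varsigma$ changes by a factor $1+O(a^2)$. Both $x/\sqrt s$ and $a^2\sqrt x$ are $o(\sqrt t)$, so the Bayes error is at least $e_L(\sqrt{f(D)}+o(\sqrt t))-o(\alpha)$. As $f(D)\le(1-\eps)A^2$, \eqref{stab} shows that this exceeds $\alpha$ by a fixed factor. Discarding the insufficiently separated configurations costs only $o(\alpha)$. \qed

\pf{Corollary \ref{cor}}
By Theorem 3 of AP, condition \eqref{ap2} with $n_1=n$ ensures that their test recovers $S$ from the whole sample with probability at least $1-\alpha$. Apply the rule of Theorem \ref{th:or} to the selected features of the same sample. An error requires that either the selection fails or the rule based on $S$ errs, so the union bound gives $2\alpha$.

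For the converse, use the prior above on $s$ features, with $L-1$ classes and level $2\alpha$. By \eqref{A} this changes $\Psi$ by a factor $1+o(1)$. Add one class with a fixed center whose $s$ coordinates are very large. It carries no information about $l$, and it makes all effects exceed $\mu$ with prior probability arbitrarily close to one. \qed

\pf{Proposition \ref{prop}}
Consider round $i$, and condition on a current list $\cA$ that contains $l$. Write $x=x_i$ and $w=w_i$. Then $|\cA|\le2e^x$, $x\le\frac43\ln L$, $1/w\le Cx$ and $B\le e^{x/C_0}$. By Lemma \ref{l:sel}, with probability at least $1-2e^{-x}$,
\[
|T|\le s+2n\Delta^4e^{-x}+x,\qquad
\sum_{k\in\cA}|m_k-\bar m_\cA|_{T^c}^2\le\frac{Ce^{x/2}s(\ell_0+x)}{wn}\le Cx^2e^{x/2}B\Delta^2 .
\]
Suppose that $N$ classes of $\cA$ have centers in a $|\cdot|_T$-ball of radius $\Delta/3$. Their squared distances on $T^c$ exceed $\Delta^2/2$, so the sum above is at least $(N-1)\Delta^2/4$. For large $C_0$ this gives
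\begin{equation}\label{ball}
N\le1+Cx^2e^{x/2}B\le e^{5x/8}.
\end{equation}
By Lemma \ref{l:duel} and a union bound, with probability at least $1-e^{-x}$ the class $l$ is ranked ahead of every $k\in\cA$ with $|m_k-m_l|_T>\rho$, where
\[
\rho^2=\frac Cw\big(x+\sqrt{|T|x/n}\big)\le\frac Cw\big(x+\sqrt{sx/n}\big)+Cx^{3/2}e^{-x/2}\Delta^2 .
\]

If $x\le2\bar t$, the first term on the right is at most $C\Psi_0$. Then $\rho\le\Delta/3$, provided $C_0$ and $\Delta^2/\Psi_0$ are large.

If $x>2\bar t$, then $\ln L>\bar t$ and hence $\bar t\ge s$. The first term is at most $Cx^2/\bar t$, so $\rho\le\Delta x/(48s)$. The centers lie in an affine space of dimension at most $s$. There the ball of radius $\rho$ is covered by at most $(1+6\rho/\Delta)^s\le e^{x/8}$ balls of radius $\Delta/3$.

In both cases \eqref{ball} shows that at most $e^{3x/4}\le K_{i-1}$ classes, including $l$, lie within distance $\rho$ of $m_l$. So $l$ is kept. Finally, $3\sum_{i\ge1}e^{-x_i}\le\alpha/2$ for large $C_0$. \qed

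\pf{Theorem \ref{th:rate}}
We use the following elementary properties: $R(q)$ increases, $R(q)/q$ decreases, $R(s)\le C\Psi_0$, and halving $\alpha$ at most doubles $R$. Put $g(z)=\sqrt z$ for $z<1$ and $g(z)=1+\ln z$ for $z\ge1$. Then $R(q)\ge sg(z)/n$.

\st{Upper bound} At the cost of constant factors in $\Delta^2$ and $h$, we may use a fixed number of independent copies of the data. Each operation below uses its own copy. Let $\eta=h/64$, $q=pe^{-\eta/2}$ and $\Delta^2\ge C\{\Psi_0+R(q)\}$. For $\eta\ge2$, the \emph{global test} is \eqref{test} of height $\eta$ for all $L$ classes. Since $\mu\ge4(\sqrt{L\eta}+\eta)$, it misses a significant feature with probability at most $e^{-2\eta}$, by \eqref{miss}.

We may assume $\eta\le4(s+t_0)$. Otherwise, by the union bound and Markov's inequality, the global test keeps all of $S$ and at most $q$ null features with probability at least $1-\alpha/2$. The claim then follows from the case $\mu=0$, with at most $s+q$ features and level $\alpha/2$.

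Apply Proposition \ref{prop} and put $x=\ln(8K_0/\alpha)$. From $n\Delta^2/s\ge g(z)$ we get $\ell_0\le\eta+\ln_+z$ and $B\le(1+\eta)\max(1,z^{-1/2})$. Hence
\begin{equation}\label{x}
x\le C(1+\eta)\{t_0+\ln_+\min(L,1/z)\},\qquad x\le C\bar t .
\end{equation}
The second bound is immediate if $\ln L\le s$. Otherwise $\Delta^2\ge s$, so $B\le1+\eta\le1+4\bar t$, and it follows again.

For a pair of listed classes, let $T=T_1\cap T_2$, with $T_1,T_2$ defined as follows.
\begin{itemize}
\item If $\eta\ge2$, then $T_1$ consists of the features selected by the global test or by the test of height $\eta$ for the pair. Otherwise it contains all features.
\item If $z\ge1$, then $T_2$ is selected by the test of height $1+\ln z$ for the pair. Otherwise it contains all features.
\end{itemize}
Consider a pair $(l,k)$, with non-centralities $\kappa_j=n(m_{lj}-m_{kj})^2/2$. For $j\in S$ we have $P(j\notin T_1)\le\frac14e^{-\kappa_j/220}$. The global test ensures this when $\kappa_j\le220\eta$, and the pair test does so otherwise, by \eqref{miss}. A null feature lies in $T$ with probability at most $8e^{-\eta}/\max(1,z)$.

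Apply Lemma \ref{l:sel}(b) to $T_1$, (c) to $T_2$ and (a) to $T$. With probability at least $1-3e^{-x}$,
\[
|m_l-m_k|_T^2\ge\tfrac34|m_l-m_k|^2-C\{R(q)+x/n\}\ge\frac{\Delta^2}2,\qquad
|T|\le s+x+\frac{16qe^{-\eta/2}}{\max(1,z)} .
\]
By \eqref{x}, $x+\sqrt{|T|x/n}\le C\{\Psi_0+R(q)\}$. Lemma \ref{l:duel} shows that $l$ then wins with probability at least $1-e^{-x}$. The total error is at most $\alpha/2+4K_0e^{-x}=\alpha$. All steps take polynomial time.

\st{Lower bound of order $\Psi_0$} As in the proof of Corollary \ref{cor}, unused classes are placed far away, which secures the condition on the effects. Two known centers at distance $\Delta$ force an error $\bar\Phi(\Delta/2)$, so $\Delta_*^2\ge ct_0$. This suffices for bounded $s$.

The lower bound of Theorem \ref{th:or} holds at separation $\Psi/2$ once $s/t$ exceeds an absolute constant $C_1$. For large $s$, apply it with $2\le L'\le\max(2,L-1)$ and $\alpha'\in[\alpha,1/4]$, chosen so that $c\min(t,s)\le\ln(L'/\alpha')\le s/C_1$. This gives
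\[
\Delta_*^2\ge c\big\{t_0+\min(t,s)+\sqrt{s\min(t,s)/n}\big\}\ge c\Psi_0 .
\]

\st{Lower bound of order $R(q)$ with $q=pe^{-12h}$} We may assume $q\ge s$. Let $K\le\lceil L/2\rceil$ be even, and let $J=\lfloor L/2\rfloor$. If $L=2$, take $K=2$ and $J=0$ instead. The true class is uniform on $\{1,\ldots,K\}$. One feature is reserved: it vanishes for these classes and takes fixed, widely spaced values for the others.

From the remaining features form $s'=s-1$ blocks of equal size $b\ge p/(2s)$. Independently, each block is empty with probability $10^{-4}$, and otherwise has one active feature chosen uniformly. On an active feature, the first $K$ classes form $K/2$ pairs with values $\pm(a,-a)$, and $J$ further classes have values $\pm\sqrt{2\mu/(nJ)}$. All signs are independent and symmetric, and all other entries are zero. The effect of an active feature is at least $2\mu(1-J/L)\ge\mu$.

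Let $P_l$ be the law of one block of $(X,Y)$ given $l$. Let $Q$ have the same law of $X$ and an independent standard normal $Y$. Write $E_0$ for expectation under pure noise. Let $\Lambda_l$ and $\Lambda$ be the likelihood ratios of one active feature against pure noise, with and without $Y$.

The density of $Q$ against pure noise is at least $10^{-4}$. Under pure noise, the differences $\Lambda_l-\Lambda$ for distinct features are independent and centered, and $\Lambda=E_0(\Lambda_l\mid X)$. Thus, with $y=na^2$,
\[
\chi^2(P_l,Q)\le\frac{10^4}b\big(E_0\Lambda_l^2-E_0\Lambda^2\big)
=\frac{10^4}b\cosh^J\Big(\frac{2\mu}J\Big)\cosh^{K/2-1}(2y)\Big[\cosh\Big(2y+\frac yn\Big)-\cosh2y\Big],
\]
where the factor involving $J$ is absent if $J=0$. Since $\cosh r\le e^{\min(r,r^2/2)}$, that factor is at most $e^{12h}$, and
\begin{equation}\label{chi}
s'\chi^2(P_l,Q)\le C\,\frac{t_0}z\,y^2e^{3y+(K-2)y^2}.
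\end{equation}

First take $K=2$, $t'=\min(t_0,s')$, $z'=zt'/t_0$ and $y=c_1g(z')$. For small $c_1$, the bound \eqref{chi} is at most $t'/2000$. The Hellinger affinity of $P_1$ and $P_2$ is at least $1-2\chi^2(P_1,Q)$. So the affinity $\varrho$ of the full experiments satisfies $\varrho^2\ge e^{-t'/250}$, and the Bayes error is at least
\[
\tfrac12\big(1-\sqrt{1-\varrho^2}\big)\ge0.4\,e^{-t'/10}.
\]
At least half of the blocks are empty with probability at most $50^{-s'}\le0.025\,e^{-t'/10}$. Otherwise $|m_1-m_2|^2\ge sy/n$. Since $0.375\,\alpha^{1/10}>\alpha$, we get $\Delta_*^2\ge csg(z')/n$. Now $g(z)\le g(z')+t_0/s'$ and $\Delta_*^2\ge ct_0$, so $\Delta_*^2\ge csg(z)/n$.

This proves the claim unless $K_1=\min(L,1/z)$ exceeds a large constant. In that case take $K=2\lfloor\sqrt{K_1}/2\rfloor$ and $y^2=c_2z\ln K/t_0$. For small $c_2$ we have $Ky^2\le1$, and \eqref{chi} is at most $\frac12\ln K$. By the Cauchy--Schwarz inequality, the average probability of correct classification is at most $(e^{s'\chi^2}/K)^{1/2}\le K^{-1/4}$.

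Because $q\ge s$, we have $K^2\le K_1\le s$. By Hoeffding's inequality, with probability at least $1-se^{-cs}$ any two of the $K$ classes differ in at least $s'/4$ blocks. Hence $\Delta_*^2\ge csy/n\ge c\sqrt{q\ln K_1/n}$. Together with $\Delta_*^2\ge csg(z)/n=c\sqrt{qt_0/n}$, this completes the proof. \qed

\pf{Theorem \ref{th:sharp}}
We may assume that $u$ has constant sign. Let $\Delta^2=(1+\eps)\max(\Psi,R_*)$, and fix $w>0$ sufficiently small in terms of $\eps$. In this proof constants may depend on $\eps$ and $w$. By \eqref{A}, Theorem \ref{th:or} may be used at level $\alpha/2$ without changing its threshold.

\st{Isolating a few exceptional classes} For $|T|=s$ and a pair of classes, put $D_T=|m_k-m_{k'}|_T^2$. On a training share $w$, estimate it by $\hat D_T=|X_k-X_{k'}|_T^2-2s/(wn)$. By Lemma \ref{l:chi},
\begin{equation}\label{acc}
P\big(|\hat D_T-D_T|>w\max(D_T,\Delta^2)\big)\le2e^{-H},\qquad H=c\min(n\Delta^2,n^2\Delta^4/s)\ge cn\ln L .
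\end{equation}
Let $\hat T$ maximize the minimum of $\hat D_T$ over all pairs. Comparison with a fixed $T\supseteq S$ shows that, with probability $1-o(1)$, this minimum is at least $(1-w)\Delta^2$.

Call a pair \emph{$T$-close} if $D_T<(1-2w)\Delta^2$, and put $M=\lceil3s\ln(ep/s)/H\rceil$. For each $T$ that has $M$ disjoint close pairs, fix such a collection. Its estimates are independent, so they all reach $(1-w)\Delta^2$ with probability at most $(2e^{-H})^M$. Since $\binom ps(2e^{-H})^M\to0$, with probability $1-o(1)$ there are no $M$ disjoint $\hat T$-close pairs.

Recompute $\hat D_{\hat T}$ on a second training share $w$. Among the pairs with $\hat D_{\hat T}<(1-3w)\Delta^2$, choose a maximal disjoint collection, and let $\cE$ be the set of classes in it. By \eqref{acc}, with probability $1-o(1)$ all these pairs are close, and
\[
|\cE|<2M,\qquad D_{\hat T}\ge(1-4w)\Delta^2\ \text{ for all pairs outside }\cE .
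\]
We condition on this event. The remaining steps use new shares.

\st{Upper bound in the dense regime} Since $\Delta^4\ge p/n$, we have $M\le Ce^{|u|}\ln(ep/s)$. So $|\cE|\le\min(L,2M)\le K_*^{1+o(1)}$. On a share $1-3w$ of all the data, apply the rule of Theorem \ref{th:or} twice: to the classes outside $\cE$ with the features $\hat T$, and to $\cE$ with all $p$ features.

The first threshold is $(1+o(1))\Psi$. The second is $(1+o(1))R_*$, because $K_*\to\infty$ and $K_*\le p/n$. So $l$ is one of the two winners with probability at least $1-\alpha/2$. Let the winners duel on all features, using a last share $w$. By Lemma \ref{l:duel} this adds an error $o(1)$, since $\Delta^4/(\Delta^2+p/n)\to\infty$.

\st{Upper bound in the sparse regime} Here $n\Delta^2\ge su$ and $\ln(p/s)\le u+v$, so $M\le C(1+v)$. In particular,
\begin{equation}\label{M}
M=e^{o(u)},\qquad M=o(s),\qquad M\le C\Delta^2 .
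\end{equation}
Apply the rule of Theorem \ref{th:or} on $\hat T$ to the classes outside $\cE$, with a training share $w$ and a share $1-w$ of $Y$. After rescaling, the separation is $(1-w)(1-4w)\Delta^2$. The threshold is at most $\Psi+o(\Delta^2)$, because $s/n=o(\Delta^2)$. Add the winner to $\cE$. The resulting list has at most $2M$ classes and contains $l$ with probability at least $1-\alpha/2$. It remains to construct duels with error $o(1/M)$.

For a pair $(l,k)$, the standardized differences of sample means on a training share $1-4w$ are independent variables $V_j$ with laws $N(\theta_j,1)$. Here $\theta$ has at most $s$ non-zero entries and
\[
|\theta|^2\ge(1-4w)n\Delta^2/2\ge(1+3w)^2s\tau^2 .
\]
Select $T=\{j:|V_j|>\lambda\}$ with $\lambda=(1+w)\tau+d$, and run the duel on $T$ with the remaining share $w$. Put $G=\sum_{j\in T}\theta_j^2$ and $N=\#\{j\in T:|\theta_j|\le1\}$. Since $|T|\le G+N$, Lemma \ref{l:duel} bounds the conditional error by
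\begin{equation}\label{cond}
\exp\{-cG^2/(n(G+N))\}.
\end{equation}
The entries with $|\theta_j|\ge(1+2w)\tau$ carry a fixed fraction of $|\theta|^2$. Also $\theta_j^2P(j\notin T)\le C\lambda^2\le Cu$ and $(\tau+d)^2/2=u+d^2$. These three facts give, in turn,
\[
EG\ge cn\Delta^2\bar\Phi(d-w\tau),\qquad \operatorname{Var}G\le Cu\,EG,\qquad
EN\le2pe^{-(\lambda-1)^2/2}\le\frac{s^2}ne^{-d^2-2cu}.
\]
As $d\le\tau$, we always have $EG\ge cse^{-d^2/2}$. If $d\le w\tau$, then also $EG\ge cn\Delta^2\ge csu$. If $d>w\tau$, then $v>0$ and $(d-w\tau)^2\le2v-w^2\tau^2$, so $EG\ge cne^{cu}$.

By \eqref{M} and the inequalities of Chebyshev and Markov, $G\ge EG/2$ and $N\le(s^2/n)e^{-d^2-cu}$ with probability $1-o(1/M)$. Then \eqref{cond} is at most $\exp\{-c\min(\Delta^2,e^{cu})\}=o(1/M)$, as required.

\st{Lower bounds} Theorem \ref{th:or} gives $\Delta_*^2(0)\ge(1-o(1))\Psi$. To obtain $R_*$, let $l$ be uniform on $\{1,\ldots,K\}$, and again reserve one feature to move the other classes away. Each of the other features is active independently with probability $\pi=(1-\eps)s/p$, where $\eps>0$ is small. With probability $1-o(1)$ there are $(1+o(1))\pi p\le s-1$ active features. Only the first $K$ classes have non-zero entries on them.

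\st{Lower bound in the dense regime} Take $K=\lfloor K_*^{1-\eps}\rfloor\le s$, and independent symmetric entries $\pm a$ on the active features, where $np\pi^2a^4=2(1-2\eps)\ln K_*$. By Chernoff's bound, with probability $1-o(1)$ all squared distances between the $K$ classes are asymptotic to $2a^2\pi p=\sqrt{1-2\eps}\,R_*$. With $y=na^2$, we have $Ky^2\to0$.

Consider one feature, define $P_l$ and $Q$ as before, and put $\xi_k=\sqrt nX_k$. Then $dP_l/dQ=1+W$, where
\[
W=\frac{\pi\Lambda}{1-\pi+\pi\Lambda}\Big[e^{-a^2/2}\big\{\cosh(aY)+\sinh(aY)\tanh(\sqrt y\,\xi_l)\big\}-1\Big],\qquad
\Lambda=\prod_{k\le K}e^{-y/2}\cosh(\sqrt y\,\xi_k).
\]
For each integer $r\ge1$, $E_0\Lambda^r=(1+O(y^2))^K\to1$. Hence, under pure noise, both $\Lambda$ and the density of $Q$ tend to $1$ in every $L^r$. The ratio $\Lambda/(1-\pi+\pi\Lambda)$ lies between $1$ and $\Lambda$, and $a^2=o(a\sqrt y)$. So $W/(\pi a\sqrt y)\to Y\xi_l$ in every $L^r$. It follows that $E_QW^2\sim n\pi^2a^4$ and $E_Q|W|^3=o(E_QW^2)$. Since $E_QW=0$, Taylor's formula gives
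\[
E_Q(1+W)^{1+\eps}\le1+(1+o(1))\tfrac12\eps(1+\eps)n\pi^2a^4 .
\]
Multiply over the features and apply H\"older's inequality. The average probability of correct classification is at most
\[
\Big\{K^{-\eps}K_*^{(1+o(1))\eps(1+\eps)(1-2\eps)}\Big\}^{1/(1+\eps)}\to0 .
\]

\st{Lower bound in the sparse regime} Take $K=2$ and entries $\pm(a,-a)$, where $\theta:=a\sqrt{2n}=(1-\eps)\tau$. The squared distance is asymptotic to $(1-\eps)^3R_*$, and $a^2=o(u)$. For one feature put $V=\sqrt{n/2}\,(X_1-X_2)$. The two densities against pure noise are
\[
f_\pm=1-\pi+\pi e^{-(\theta^2+a^2)/2}\cosh(\theta V\pm aY).
\]
With $U=\pi e^{-\theta^2/2}\cosh(\theta V)$ and $1-\pi\ge\eps$, we have for every $r\in[0,1]$
\[
\frac{(f_+-f_-)^2}{f_++f_-}\le C\sinh^2(aY)\frac{U^2}{1+U}\le C\sinh^2(aY)\,U^{1+r}.
\]
Now $E_0\sinh^2(aY)\le e^{o(u)}/n$ and $E_0U^{1+r}\le\pi^{1+r}e^{r(1+r)\theta^2/2}$. Summing over the features, the squared Hellinger distance between the two experiments is at most
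\[
\exp\{(1-r)v-ru+r(1+r)\theta^2/2+o(u)\}.
\]
For $r=d/\tau$, the definitions give $(1-r)v-ru+r(1+r)\tau^2/2=0$. So the bound tends to zero if $d/\tau$ stays away from zero. If $d/\tau\to0$, then $v=o(u)$, and the choice $r=\eps$ works because $\tau^2\le2u$. In either case the Bayes error tends to $1/2$. Letting $\eps\to0$ completes the proof. \qed

\pf{Lemma \ref{l:simplex}}
The function $F$ is convex and homogeneous of degree one. If $\omega_k=0$, raising $\omega_k$ to $\delta$ increases $F$ by $o(\delta)$, by dominated convergence. Renormalizing then decreases $F$, so the minimizer is interior. At an interior point ties have measure zero, and $\partial_kF$ is the probability of correct classification in class $k$. By the Lagrange condition and Euler's identity, all these probabilities equal $F(\omega)$. It remains to show that $F(\omega)\ge1-e_L(a)$.

We have $F(\omega)=E\max_kW_k$, where $W_k=\omega_ke^{G_k-\Gamma_{kk}/2}$, $G$ is $N(0,\Gamma)$, and $\Gamma$ is the Gram matrix of the $v_k$. Replace the maximum by the $\ell_r$-norm $f$. Its second derivatives satisfy $f_{jk}\le0$ for $j\ne k$, and $\sum_kW_kf_{jk}(W)=0$. Along the linear path of covariances from $a^2I$ to $\Gamma$, Gaussian integration by parts shows that the derivative of $Ef(W)$ is
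\[
\frac12\sum_{j,k}(\Gamma-a^2I)_{jk}E[W_jW_kf_{jk}]=-\frac14\sum_{j\ne k}\big(|v_j-v_k|^2-2a^2\big)E[W_jW_kf_{jk}]\ge0 .
\]
Letting $r\to\infty$, we see that $F(\omega)$ is at least its value for $\Gamma=a^2I$. By convexity and symmetry, that value is smallest for uniform $\omega$, where it equals $1-e_L(a)$. \qed

\pf{Lemma \ref{l:couple}}
After a rotation, $|y+\sigma Z|^2=|y|^2+2\sigma|y|Z_1+\sigma^2Z_1^2+\sigma^2\zeta$, where $\zeta$ is an independent chi-square variable with $k=s-1$ degrees of freedom. Let $\xi'$ be its normal quantile transform. The quantile inequality of Koml\'os, Major and Tusn\'ady (1975), see also Mason and Zhou (2012), states that
\[
|\zeta-k-\sqrt{2k}\,\xi'|\le C\{1+(\zeta-k)^2/k\}\quad\text{whenever }|\zeta-k|\le ck .
\]
Take $\xi=(2\sigma|y|Z_1+\sigma^2\sqrt{2k}\,\xi')/\varsigma$, and apply Lemma \ref{l:chi} to $\zeta$ and $Z_1^2$. \qed

\pf{Lemma \ref{l:duel}}
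Restrict all vectors to $T$ and let $\delta=m_l-m_k$. Then $|Y-X_k|^2-|Y-X_l|^2=\langle U,V\rangle$, where $U=2Y-X_l-X_k$ and $V=X_l-X_k$. These vectors are independent, with mean $\delta$ and covariances $(4+2/n)I$ and $(2/n)I$. Integrate out $U$, use $|V|^2\le2D+2|V-\delta|^2$, and apply the Cauchy--Schwarz inequality. For $0<\theta\le1/10$ this gives
\[
Ee^{-\theta\langle U,V\rangle}\le Ee^{-\theta\langle\delta,V\rangle+3\theta^2|V|^2}\le e^{-\theta D+24\theta^2(D+|T|/n)} .
\]
Take $\theta=D/(48(D+|T|/n))$. \qed

\pf{Lemma \ref{l:sel}}
Part (a) follows from $Ee^{|T\setminus S|}\le e^{2p\beta}$ and Markov's inequality. Part (b) follows in the same way from
\[
E\exp(\theta\kappa_j1_{\{j\notin T\}})\le1+\tfrac14(1-e^{-\theta\kappa_j})\le\exp\{\tfrac14\min(\theta\kappa_j,1)\}.
\]
The bound for null features is Lemma \ref{l:chi}. If $\kappa_j\ge4(\sqrt{K\ell}+\ell)$, the threshold in \eqref{test} is at most $K-1+\kappa_j/2$, and Lemma \ref{l:chi} gives the first line of \eqref{miss}. The second line follows because $K+2\kappa_j\le3\sqrt K\kappa_j$ and $150>96\ln4$. For (c), the features with $\kappa_j<150\sqrt K\ell$ contribute at most $150\sqrt Ks\ell$, and (b) applies to the rest with $\theta=1/(96\sqrt K)$. \qed

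\end{document}
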